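\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Cob}{\mathcal{C}}
\DeclareMathOperator{\rank}{rank}

\allowdisplaybreaks

\begin{document}

\title[Operator identities of arbitrary multiplicity]
{Algebraic identities of arbitrary multiplicity for linear operators on associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bremner and Elgendy proposed classifying operator identities by the rank of a matrix of consequences.
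The classification is known, by computer algebra, for homogeneous identities of degree 2
and multiplicity at most 3 in characteristic 0.
We complete it in degree 2: the multiplicity $q$ and the field are arbitrary,
and the identity need not be homogeneous.
For homogeneous identities over $\mathbb{C}$ with $q \ge 3$,
there are six identities of rank 16 and $2(q+1)$ of rank 19, and all others have rank 20.
One further identity appears when $q+1$ is a power of the characteristic.
In each degree $p \ge 3$ we show that no finite list of identities is possible.
For large $q$ we find the exact dimension of the variety of identities of submaximal rank,
and prove that its main components are $\binom{p+2}{2}$ spaces of truncated Hochschild coboundaries.
The proofs use no machine computation.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}


\section{Introduction}

\subsection{Rota's problem}

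Rota \cite{Rota} asked for a list of the identities that a linear operator
on an associative algebra can satisfy, and he expected the list to be short.
An early contribution to this subject is Freeman \cite{Freeman}.
For a formulation in terms of rewriting systems and Gr\"obner-Shirshov bases,
see Guo, Sit \& Zhang \cite{GSZ} and Gao \& Guo \cite{GG}.

We follow the formulation of Bremner \& Elgendy \cite{BE}.
Their \emph{rank principle} singles out the identities whose consequences,
in the next degree and multiplicity, satisfy more linear relations than usual.
Using determinantal ideals, they found all such homogeneous identities of degree 2
and multiplicity 1 or 2 in characteristic 0 \cite[Theorems 5.1 and 6.12]{BE}.
These identities were studied further by Wang, Zhu \& Gao \cite{WZG}.
Bremner \cite{B3} settled multiplicity 3 by a much larger computation,
and in \cite{BT} he carried out a search with bounded coefficients
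for the analogous problem on triple systems.
We know of no earlier classification by rank for multiplicity 4 or more,
for inhomogeneous identities, or in positive characteristic.

\subsection{Basic definitions}

Throughout, $\F$ is an arbitrary field, $B$ denotes the associative product,
and $L$ denotes the operator.
An \emph{operator monomial of degree $p$ and multiplicity $q$} is obtained from
the word $x_1 \cdots x_p$ by $q$ applications of $L$ to nonempty subwords.
These monomials form a basis of a vector space $\Op(p,q)$, and by \cite[\S2]{BE} we have
\begin{equation}
\label{narayana}
\dim \Op(p,q) = \frac{1}{p+q} \binom{p+q}{p} \binom{p+q}{p-1}.
\end{equation}
An \emph{operator identity} of degree $p$ is a nonzero element $R$ of $\bigoplus_q \Op(p,q)$,
considered up to a scalar.
Its \emph{multiplicity} is the largest multiplicity of its terms,
and it is \emph{homogeneous} if it lies in a single $\Op(p,q)$.

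The rows of the \emph{matrix of consequences} $M(R)$ are the coefficient vectors of the elements
obtained from $R$ by one partial composition with $B$ and one with $L$, in either order.
For $p = 2$ there are 20 rows once repetitions are removed.
If $R$ is inhomogeneous, a linear relation may also involve the four elements
obtained by composing with $B$ alone.
Adding these gives the \emph{extended matrix} $M^+(R)$, which has 24 rows.

\subsection{Results of this paper}

We replace an identity by a commutative polynomial, its symbol.
A relation among the consequences then becomes a polynomial equation
whose form does not depend on the multiplicity, and we solve this equation directly.

Our main result is Theorem \ref{main}.
With the easy Proposition \ref{multone}, it gives the rank of $M^+(R)$ for every identity
of degree 2 and positive multiplicity over every field.
Corollary \ref{homogeneous} gives the rank of $M(R)$ in the homogeneous case,
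extending the theorems of \cite{BE,B3} to all multiplicities and characteristics.
It shows that the Rota-Baxter, Nijenhuis and averaging identities
have no counterparts in multiplicity 3 or more.
Among inhomogeneous identities, the rank principle detects endomorphisms,
weighted derivations and weighted Rota-Baxter operators, but not Reynolds operators.

Theorem \ref{higher} treats homogeneous identities of any degree $p \ge 3$.
For large $q$, those of submaximal rank form a variety of dimension exactly $\dim \Op(p-1,q)$,
which has order $q^{2p-4}$.
We determine all of its components except for some of dimension $O(q^{2p-5})$.
We do not classify these smaller components.


\section{Symbols of operator monomials}

Encoding operators by commuting variables is a standard device;
see for instance First, Maglione \& Wilson \cite{FMW}.
We need a version which allows nested operators.

\begin{definition}
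An occurrence of $L$ which encloses exactly the arguments $x_{i+1}, \dots, x_j$
is recorded by a variable $t_{ij}$, where $0 \le i < j \le p$.
The \emph{symbol} of an operator monomial is the product of these commuting variables
over all occurrences of $L$.
\end{definition}

For $p \ge 2$ we regard $t_{ij}$ as an \emph{edge} (a side or a diagonal)
of a convex polygon $\Pi_p$ with vertices $0, \dots, p$.
Two subwords are nested or disjoint exactly when their edges do not cross.
Hence the symbol identifies $\Op(p,q)$ with the span of the monomials of degree $q$
in which no two edges cross.
We make this identification from now on.

The partial compositions $R \circ_i L$ and $L \circ R$ apply $L$ to an argument of $R$ or to $R$ itself.
They multiply the symbol by the sides $t_{i-1,i}$ and $t_{0p}$.

For $0 \le i \le p+1$, let $d_i$ be the ring homomorphism which relabels vertices by
the increasing injection $\{0,\dots,p\} \to \{0,\dots,p+1\}$ that omits $i$.
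The partial compositions with $B$ are
\begin{align*}
d_0 R &= x_1 R(x_2,\dots,x_{p+1}), \qquad d_{p+1} R = R(x_1,\dots,x_p) x_{p+1}, \\
d_i R &= R(x_1,\dots,x_i x_{i+1},\dots,x_{p+1}) \quad (1 \le i \le p).
\end{align*}
These are the usual Hochschild cofaces of an operad with multiplication;
see Gerstenhaber \& Voronov \cite{GV}.
They satisfy $d_i d_j = d_{j+1} d_i$ for $i \le j$.

Let $\delta_i$ be the diagonal of $\Pi_{p+1}$ joining the two neighbours of the vertex $i$.
The map $d_i$ sends the sides of $\Pi_p$ to $\delta_i$ and the $p$ sides of $\Pi_{p+1}$
which do not meet $i$.
This proves the following lemma.

\begin{lemma}
\label{rows}
Up to repetition, the rows of $M(R)$ are the $(p+2)(p+3)$ products $e \, d_i R$,
where $0 \le i \le p+1$ and $e$ is either $\delta_i$ or a side of $\Pi_{p+1}$.
\end{lemma}


\section{Rota's problem in terms of syzygies}

We call a polynomial \emph{affine} if its degree is at most 1,
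and we write $\propto$ for equality up to a nonzero scalar.
In degree 2 we denote the symbol of $R$ by $f(T,X,Y)$, where
\[
L^i \big( L^j(x) L^k(y) \big) \longleftrightarrow T^i X^j Y^k.
\]
Thus the multiplicity is $q = \deg f$.
In degree 3 we write $T, X, Y, Z, U, V$ for $t_{03}$, $t_{01}$, $t_{12}$, $t_{23}$, $t_{02}$, $t_{13}$.
By Lemma \ref{rows}, a linear relation among the rows of $M^+(R)$ is an equation
\begin{equation}
\label{syzygy}
\ell_1 f(T,U,Z) + \ell_2 f(U,X,Y) = \ell_3 f(T,X,V) + \ell_4 f(V,Y,Z),
\end{equation}
where $\ell_1, \ell_2$ are affine in $T,X,Y,Z,U$ and $\ell_3, \ell_4$ are affine in $T,X,Y,Z,V$.
The common value $G$ of the two sides is then free of $U$ and $V$.

\begin{definition}
A solution of \eqref{syzygy} is a \emph{syzygy} of $f$.
The syzygies form a vector space of dimension $\kappa(f) = 24 - \rank M^+(R)$.
Put
\[
\Phi = f(T,U,Z), \qquad \Psi = f(U,X,Y).
\]
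We call $(\ell_1,\ell_2)$ a \emph{left pair} if its \emph{value} $\ell_1 \Phi + \ell_2 \Psi$ is free of $U$.
\emph{Right pairs} $(\ell_3,\ell_4)$ are defined in the same way using $V$.
\end{definition}

A syzygy thus consists of a left pair and a right pair with the same value.
The \emph{opposite} of $f$ is $f^{\mathrm{op}} = f(T,Y,X)$.
The substitution $X \leftrightarrow Z$, $U \leftrightarrow V$ turns right pairs for $f$
into left pairs for $f^{\mathrm{op}}$.
Hence $\kappa(f) = \kappa(f^{\mathrm{op}})$,
and every statement about left pairs has a version for right pairs.
If $f = f^{\mathrm{op}}$, then a left pair whose value is symmetric in $X$ and $Z$ extends to a syzygy.

For a nonconstant polynomial $P$ in one variable, we say that the six symbols
\begin{equation}
\label{six}
\begin{array}{c}
P(T) - P(X) - P(Y), \qquad P(T) - P(X), \qquad P(T) - P(Y), \\[2pt]
P(T), \qquad P(X), \qquad P(Y)
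\end{array}
\end{equation}
are \emph{of derivation type}.
The first states that $P(L)$ is a derivation.


\section{Degree 2, multiplicity 1}

Let $f = aT + bX + cY + d$ be nonconstant, and put
\begin{align*}
H &= a^2 T - b^2 X - bcY + acZ + (a-b)d, \\
H' &= a^2 T + abX - bcY - c^2 Z + (a-c)d.
\end{align*}
Suppose that $(a,b) \ne (0,0)$.
The span of $\Phi, \Psi$ has a basis consisting of $H = a\Phi - b\Psi$ and an element $K$ involving $U$.
If $m$ is affine and free of $U$, and $\gamma \in \F$, then $(m + \gamma K) H + \ell K$ is free of $U$
exactly when $\ell = -\gamma H$.
So the values of left pairs form the 5-dimensional space of products $mH$,
and the left pairs of value 0 form a line.
If $(a,c) \ne (0,0)$ then the same holds on the right with $H'$.

When both conditions hold, we get $\kappa = 7$ if $H \propto H'$, and $\kappa = 3$ otherwise.
For $a = 0$, only $H$ involves $X$, so $\kappa = 3$.
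For $a = 1$, proportionality means that $b, c \in \{0,-1\}$ and $(b-c)d = 0$.

If $a = b = 0$, the left pairs are all pairs free of $U$.
Those of value 0 form a line, and the values include every $mH'$ since $H' = -c\Phi$.
So $\kappa = 7$, and likewise if $a = c = 0$.
We have obtained the inhomogeneous form of \cite[Theorem 5.1]{BE}.

\begin{proposition}
\label{multone}
In degree 2 and multiplicity 1, the matrix $M^+(R)$ has rank 17 if the symbol
is of derivation type, and rank 21 otherwise.
\end{proposition}


\section{Degree 2, multiplicity at least 2}

\subsection{The structure of left pairs}

In this section $q = \deg f \ge 2$.
We call $f$ \emph{separated} if it is a sum of polynomials in one variable.
Put $\xi = (T,Z)$ and $\eta = (X,Y)$, and write
\begin{alignat*}{2}
\Phi &= \textstyle\sum_k \Phi_k(\xi) U^k, &\qquad
\ell_1 &= \alpha U + \sigma_1(\xi) + \tau_1(\eta) + \gamma_1, \\
\Psi &= \textstyle\sum_k \Psi_k(\eta) U^k, &\qquad
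\ell_2 &= \beta U + \sigma_2(\xi) + \tau_2(\eta) + \gamma_2,
\end{alignat*}
with linear forms $\sigma_i, \tau_i$ and scalars $\alpha, \beta, \gamma_i$.
In arguments about left pairs alone we may exchange the roles of $\Phi$ and $\Psi$:
substitute $T \leftrightarrow X$, $Y \leftrightarrow Z$, and replace $f$ by $f(X,T,Y)$.

\begin{lemma}
\label{easy}
\leavevmode
\begin{enumerate}
\item[(a)]
If a nonzero left pair has value 0, then $f \propto (T-a)(X-a)$ for some $a \in \F$.
\item[(b)]
If $f$ is free of $T$ or free of $X$, then every left pair has $\alpha = \beta = 0$.
Moreover $\ell_1 = 0$ if $f$ involves $X$, and $\ell_2 = 0$ if $f$ involves $T$.
\item[(c)]
Let $\deg P \ge 2$, and let $H - P(T)$ and $H' - P(T)$ be polynomials free of $T$.
If $mH = m'H'$ with $m, m'$ affine and $m \ne 0$, then $H = H'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The greatest common divisor $D$ of $\Phi$ and $\Psi$ lies in $\F[U]$.
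Since $\Phi/D$ divides $\ell_2 \ne 0$, we have $\deg D \ge q-1$.
But $D(T)D(X)$ divides $f$, so $q = 2$ and $\deg D = 1$.

(b) By symmetry assume that $f$ is free of $X$, so that $\Phi \in \F[\xi]$.
The terms which involve $U$ and have degree at least 2 in $\xi$ show that $\alpha = 0$.
Then $\ell_2 \Psi$ is free of $U$, which gives the rest.

(c) Since $H$ cannot divide $m'$, the polynomials $H$ and $H'$ have a nonconstant common factor.
This factor involves $T$, because the leading coefficient of $H$ in $T$ is a scalar.
It also divides $H - H'$, which is free of $T$.
\end{proof}

\begin{definition}
A nonzero left pair has \emph{type} I if $\alpha = \beta = 0$.
Otherwise it has \emph{type} II if $\tau_1 = \sigma_2 = 0$, and \emph{type} III if not.
\end{definition}

\begin{lemma}
\label{types}
Suppose that $f$ involves $T$ and $X$, and let $(\ell_1,\ell_2)$ be a nonzero left pair with value $G$.
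If $f$ is separated, then the pair has type \textup{I}.
In general the following statements hold, where $r, s, m, \lambda, \mu$ denote nonzero affine polynomials.
\begin{enumerate}
\item[(I)]
In type \textup{I} there is a nonconstant $P$ with $P(0) = 0$ such that
\[
\Phi = r(\xi) P(U) + \Phi_0, \qquad \Psi = s(\eta) P(U) + \Psi_0, \qquad (\ell_1,\ell_2) = (ms,-mr).
\]
Both $r$ and $s$ are constant if and only if $f$ is separated.
If $f$ is not separated, then $m$ is constant.
\item[(II)]
In type \textup{II} we have $\ell_1 = \alpha(U - \lambda(\xi))$ and $\ell_2 = \beta(U - \mu(\eta))$,
and there is $P$ of degree $q+1$ with $P(0) = 0$ such that
\[
\ell_1 \Phi = P(\lambda) - P(U), \qquad \ell_2 \Psi = P(U) - P(\mu).
\]
\item[(III)]
In type \textup{III} we have $q = 2$, $\tau_1 \ne 0$ and $\sigma_2 \ne 0$.
If $c_0, c_1$ are the coefficients of $T^2, X^2$ in $f$, then one of the following holds:
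\begin{enumerate}
\item[(a)]
$c_0 c_1 \ne 0$, and $f \in \F[X,\lambda(T,Y)] \cap \F[T,\mu(X,Y)]$;
\item[(b)]
$c_0 \ne 0 = c_1$, $f = m(T,Y)(X - \lambda(T,Y))$, and $G \propto m(T,Z) f(\lambda(T,Z),X,Y)$;
\item[(c)]
$c_0 = 0 \ne c_1$, $f = m(X,Y)(T - \mu(X,Y))$, and $G \propto m(X,Y) f(T,\mu(X,Y),Z)$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\Phi$ and $\Psi$ involve $U$, so both $\ell_1$ and $\ell_2$ are nonzero.

Suppose that $f = P_0(T) + P_1(X) + P_2(Y)$ and, say, $\alpha \ne 0$.
The terms which involve $U$ and have degree at least 2 in $\xi$ show that $P_0$ and $P_2$ are affine.
Then $\ell_1 \Phi$ has degree $q+1 \ge 3$ in $U$, while $\ell_2 \Psi$ has degree at most 2 in $U$.
This contradiction proves the first assertion.

\textsf{Type I}:
For $k \ge 1$ we have $\ell_1 \Phi_k = -\ell_2 \Psi_k$.
Nonzero polynomials in $\xi$ and in $\eta$ are coprime.
So the nonzero pairs $(\Phi_k,\Psi_k)$ with $k \ge 1$ are scalar multiples of one pair $(r,s)$,
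where $r/s$ is $-\ell_2/\ell_1$ in lowest terms.
The claims follow.

\textsf{Type II}:
We have $\ell_1 \Phi \in \F[\xi,U]$ and $\ell_2 \Psi \in \F[\eta,U]$, and their terms involving $U$ cancel.
Hence $\ell_1 \Phi = G_1(\xi) - P(U)$ and $\ell_2 \Psi = P(U) - G_2(\eta)$ with $P(0) = 0$.
Say $\alpha \ne 0$, and write $\ell_1 = \alpha(U-\lambda)$.
Setting $U = \lambda$ gives $G_1 = P(\lambda)$, so $\deg P = q+1$.
This forces $\beta \ne 0$, and then $G_2 = P(\mu)$ in the same way.

\textsf{Type III}:
Let $\Phi^\circ$ and $\Psi^\circ$ be the sums of those terms of $\Phi$ and $\Psi$
which involve both $U$ and another variable.
They are not both zero, since $f$ is not separated.
The terms involving all of $U$, $\xi$, $\eta$ give
\begin{equation}
\label{mixed}
\tau_1(\eta) \, \Phi^\circ + \sigma_2(\xi) \, \Psi^\circ = 0.
\end{equation}

Suppose that $\Phi^\circ = 0$.
Then $\sigma_2 = 0 \ne \tau_1$, and $\Phi = P(U) + \Phi_0$ with $P$, $\Phi_0$ nonconstant and $P(0) = 0$.
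The terms involving $U$ and $\xi$ give $\sigma_1 P(U) + \alpha U (\Phi_0 - \Phi_0(0)) = 0$.
As $q \ge 2$, this forces $\alpha = 0$ and $\sigma_1 = 0$.
So $\ell_1 \in \F[\eta]$ is nonconstant, $\ell_2 = \beta(U - \mu(\eta))$,
and $\ell_2 \Psi = \ell_1 (P(\mu) - P(U))$.
Hence $\ell_1(X,Y)$ divides $f = P(X) + \Phi_0(T,Y)$.
It divides the leading coefficient of $f$ in $T$, so it lies in $\F[Y]$.
It then divides the leading coefficient of $f$ in $X$, which is a scalar.
This is impossible, so $\Phi^\circ \ne 0$, and by symmetry $\Psi^\circ \ne 0$.

Now \eqref{mixed} shows that $\tau_1$ and $\sigma_2$ are both nonzero, and that
\[
\Phi^\circ = \sigma_2(\xi) w(U), \qquad \Psi^\circ = -\tau_1(\eta) w(U)
\]
for some $w \ne 0$ with $w(0) = 0$.
Say $\alpha \ne 0$.
The terms which involve $U$ and have degree at least 3 in $\xi$ show that $\deg \Phi_0 \le 2$.
If $k = \deg w$, then by the formula for $\Psi^\circ$ the symbol $f$ contains $T^k X$ or $T^k Y$.
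So either $\Phi^\circ$ contains $T^k U$ or $\Phi_0$ contains $T^k Z$, and in both cases $k = 1$.
The pure powers of $T$ in $f$ occur in $\Phi_0$, so $\Psi$ has degree at most 2 in $U$.
Since $\alpha \ne 0$, the same is true of $\Phi$.
Therefore $q = 2$, and
\[
\Phi = c_1 U^2 + \Phi_1 U + \Phi_0, \qquad \Psi = c_0 U^2 + \Psi_1 U + \Psi_0,
\]
with $\Phi_1$ and $\Psi_1$ affine and nonconstant.
This conclusion is symmetric, so we drop the assumption $\alpha \ne 0$.

The coefficient of $U^3$ gives $\alpha c_1 + \beta c_0 = 0$.
If $c_0 = c_1 = 0$, the coefficient of $U^2$ gives $\alpha \Phi_1 + \beta \Psi_1 = 0$, which is impossible.

If $c_0 c_1 \ne 0$, rescale so that $\Phi$ and $\Psi$ are monic in $U$,
with $\ell_1 = U + m_1$ and $\ell_2 = -U + m_2$.
The coefficients of $U^2$ and $U$ give
\[
m_1 + m_2 = \Psi_1 - \Phi_1, \qquad \Phi_0 - \Psi_0 = (\Phi_1 - \Psi_1)(\Psi_1 - m_1).
\]
Take $\Phi_1$ as one coordinate of the $\xi$-plane and $\Psi_1$ as one coordinate of the $\eta$-plane.
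Then $\Phi_0$ and $\Psi_0$ become equal when these coordinates are identified,
so neither depends on the other coordinate of its plane.
This gives (a).

If $c_0 \ne 0 = c_1$, then $\beta = 0$ and $\alpha \ne 0$.
The coefficient of $U^2$ gives $\ell_2 \propto \Phi_1$,
and that of $U$ then shows that $\Phi_1$ divides $\Phi_0$.
So $\Phi = \Phi_1 (U - \lambda)$, and setting $U = \lambda$ gives $G$.
This is (b), and (c) follows by symmetry.
\end{proof}

\begin{lemma}
\label{unique}
If $f$ involves $T$ and $X$ and is not separated, then $\kappa(f) \le 1$.
\end{lemma}

\begin{proof}
By the right version of Lemma \ref{easy}(a), a syzygy is determined by its left pair.
Let $n$ be the larger of the degrees of $\Phi$ and $\Psi$ in $U$.
Every left pair satisfies $\alpha \Phi_n + \beta \Psi_n = 0$, a nontrivial condition on $(\alpha,\beta)$.
So if there are two independent left pairs, there is one of type I,
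and the condition becomes $\alpha r + \beta s = 0$.
Since $r(\xi)$ and $s(\eta)$ are not both constant, every left pair has $\alpha = \beta = 0$.
Every left pair is then a scalar multiple of $(s,-r)$, a contradiction.
\end{proof}

Up to opposites, there are three cases according to the variables which occur in $f$.

\subsection{Case 1: $f$ involves only one variable, or only $X$ and $Y$}

We apply Lemma \ref{easy}(b) on both sides; in particular all $\ell_i$ are free of $U$ and $V$.
If $f = P(T)$, the syzygies are $(m,0,m,0)$ with $m$ affine in $T,X,Y,Z$.
If $f = P(X)$, then $\ell_1 = 0$ and $(\ell_2 - \ell_3) P(X) = \ell_4 P(Y)$, so the syzygies are $(0,m,m,0)$.

If $f = f(X,Y)$ involves both variables, then $\ell_1 = \ell_3 = 0$ and $\ell_2 f(X,Y) = \ell_4 f(Y,Z)$.
The argument of Lemma \ref{easy}(a) shows that a nonzero solution requires $f \propto (X-a)(Y-a)$.
The solutions are then the scalar multiples of $(\ell_2,\ell_4) = (Z-a,X-a)$.

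\begin{proposition}
\label{case1}
In Case 1 we have $\kappa = 5$ if $f$ involves only one variable,
$\kappa = 1$ if $f \propto (X-a)(Y-a)$, and $\kappa = 0$ otherwise.
\end{proposition}

\subsection{Case 2: $f$ involves $T$ and $X$ but not $Y$}

We write $f = f(T,X)$.
By Lemma \ref{easy}(b), the right pairs are $(\ell_3,0)$ with $\ell_3$ free of $V$.
So the syzygies correspond to the left pairs whose value $G$ is divisible by $f(T,X)$.
Consider a nonzero such pair.

\textsf{Type I}:
Here $f$ is a linear combination of $1$, $P(T)$, $P(X)$, $P(T)P(X)$.
If $\deg P \ge 2$, the affine polynomials $r$ and $s$ must be constant.
After scaling,
\[
f = P(T) - kP(X) - c, \qquad G = m \big( P(T) - k^2 P(X) - (1+k)c \big), \qquad k \ne 0.
\]
Lemma \ref{easy}(c) gives $k = 1$ and $c = 0$.
Every affine $m$ in $T,X,Y,Z$ is then allowed, and there are no pairs of other types, so $\kappa = 5$.

If $\deg P = 1$, we may assume that $f = (T-a)(X-b) - c$.
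Then
\[
G \propto (X-b)\Phi - (T-a)\Psi = (a-b) f + c(T-X),
\]
which is divisible by $f$ exactly when $c = 0$.

\textsf{Type II}:
Since $\Phi$ is free of $Z$ and $\Psi$ is free of $Y$, we have $\lambda = \lambda(T)$ and $\mu = \mu(X)$.
The symbol $f$ divides both $P(T) - P(\mu(X))$ and $G = P(\lambda(T)) - P(\mu(X))$.
Their difference is free of $X$, so $P(\lambda(T)) = P(T)$.
The formula for $\ell_1 \Phi$ now gives $m(T,X) f = P(T) - P(X)$ with $\deg m = 1$.
Conversely, any such factorization gives the syzygy
\[
m(T,U) \Phi + m(U,X) \Psi = m(T,X) f.
\]

\textsf{Type III}:
Suppose that $c_1 \ne 0$.
Setting $U = T$ shows that $f(T,X)$ divides $\ell_1|_{U=T} \, f(T,T)$.
This product has degree at most 1 in $X$, so it vanishes.
Since $\tau_1 \ne 0$, we get $f(T,T) = 0$.
If $c_0 \ne 0$, setting $U = X$ gives the same result.
Hence $f = (T-X)(aT + bX + c)$ with $(a,b) \ne (0,0)$.
Conversely, for such $f$ and $n = a^2 T - b^2 X + (a-b)c$ we have
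\[
\big( n + a(a-b)(U-X) \big) \Phi + \big( n - b(a-b)(T-U) \big) \Psi = n f.
\]

\begin{proposition}
\label{case2}
In Case 2, a separated $f$ has $\kappa = 5$ if $f = P(T) - P(X)$, and $\kappa = 0$ otherwise.
Any other $f$ has $\kappa = 1$ if it is proportional to one of
\[
(T-a)(X-b), \qquad \frac{P(T)-P(X)}{m(T,X)} \;\; (\deg m = 1), \qquad (T-X)(aT+bX+c),
\]
and $\kappa = 0$ otherwise.
\end{proposition}

\subsection{Case 3: $f$ involves all three variables}

Consider a nonzero syzygy.
By Lemma \ref{easy}(a) we have $G \ne 0$, so Lemma \ref{types} applies to both of its pairs.
When one pair has a specified type, we may pass to the opposite and assume that it is the left pair.

\subsubsection{One pair has type \textup{II} or \textup{III(a)}}

In both types $f$ lies in $\F[X,\lambda(T,Y)]$ and in $\F[T,\mu(X,Y)]$,
and each of $\lambda, \mu$ must involve both of its variables.
Choose nonzero $k_1, k_2$ such that the linear parts of $\lambda$ and $\mu$ are proportional to
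$T - k_2 Y$ and $k_1 X + k_2 Y$.
Put $S = T - k_1 X - k_2 Y$.
Then $f \in \F[X,S] \cap \F[T,S] = \F[S]$, say $f = \varphi(S)$.

Let $\theta$ be a root of $\varphi$ in an algebraic closure of $\F$.
Substitute $U = k_1 X + k_2 Y + \theta$ and $V = k_1 Y + k_2 Z + \theta$ in \eqref{syzygy}.
We find that $G$ is divisible by $\varphi(W - k_1\theta)$ and by $\varphi(W' - k_2\theta)$, where
\[
W = T - k_1^2 X - k_1 k_2 Y - k_2 Z, \qquad W' = T - k_1 X - k_1 k_2 Y - k_2^2 Z.
\]
If $W \ne W'$ these divisors are coprime, which contradicts $\deg G \le q+1 < 2q$.
Hence $k_1 = k_2 = 1$.
Put $S_1 = T-U-Z$ and $S_2 = U-X-Y$, so that $\Phi = \varphi(S_1)$, $\Psi = \varphi(S_2)$
and $W = S_1 + S_2$.
As $W$ is symmetric in $X$ and $Z$, every left pair with value in $\F[W]$ extends to a syzygy.

If $q = 2$, then every $\varphi = S^2 + bS + c$ occurs, because
\[
(S_1 + 3S_2 + 2b) \Phi + (3S_1 + S_2 + 2b) \Psi = (W+b)(W^2 + 2bW + 4c).
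\]

If $q \ge 3$, the pair has type II, with $\lambda = k(T-Z) - c$ and $k \ne 0$.
Take the terms of highest degree in $\ell_1 \Phi = P(\lambda) - P(U)$ and set $T - Z = 1$.
This gives
\[
U^{q+1} - k^{q+1} = (U-k)(U-1)^q.
\]
In every characteristic, all roots of the left side have the same multiplicity, so $k = 1$.
Thus $P(\lambda) - P(U)$ depends only on $\lambda - U = S_1 - c$, and so equals $P(\lambda - U)$.
In other words $P$ is \emph{additive}, and $\varphi(S) \propto P(S-c)/(S-c)$.
Conversely, if $P$ is additive and $\varphi(S) = P(S-c)/(S-c)$, then
\[
(S_1 - c) \Phi + (S_2 - c) \Psi = P(W - 2c).
\]

\subsubsection{One pair has type \textup{III(c)}}

Since $c_1 \ne 0$, both $m$ and $\mu$ involve their first variable.
Hence each of the three factors of
\[
G \propto m(X,Y) \; m(\mu(X,Y),Z) \; \big( T - \mu(\mu(X,Y),Z) \big)
\]
involves $X$.
On the other hand $m(Y,Z)$ divides $f(V,Y,Z)$, so $G \equiv \ell_3 f(T,X,V)$ modulo $m(Y,Z)$.
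As $f(T,X,V)$ involves $V$ and $G$ does not, $m(Y,Z)$ divides $G$.
This contradiction shows that the subcase does not occur.

\subsubsection{One pair has type \textup{III(b)}}

We may assume that neither of the previous subcases applies.
The right pair cannot have type I: since $c_0 \ne 0$ we would have $\deg P = 2 = q$,
and $f$ would be separated.
So both pairs have type III(b), and
\begin{align*}
f &= m(T,Y) \big( X - \lambda(T,Y) \big) = m'(T,X) \big( Y - \lambda'(T,X) \big), \\
G &\propto m(T,Z) \; m(\lambda(T,Z),Y) \; \big( X - \lambda(\lambda(T,Z),Y) \big), \\
G &\propto m'(T,X) \; m'(\lambda'(T,X),Y) \; \big( Z - \lambda'(\lambda'(T,X),Y) \big),
\end{align*}
where $m, m', \lambda, \lambda'$ all involve their first variable.

If $m(T,Y) \propto m'(T,X)$, then both lie in $\F[T]$, so $\lambda$ and $\lambda'$ involve both of their variables.
The second factor in the first formula for $G$ then involves $Z$ but not $X$.
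The second formula has no such factor, a contradiction.

Therefore $m \propto Y - \lambda'$ and $m' \propto X - \lambda$, and so $\lambda, \lambda' \in \F[T]$.
Comparing the factors of $G$ which involve $X$ gives $\lambda(\lambda(T)) = \lambda(T)$, so $\lambda = T$.
Likewise $\lambda' = T$, and $f \propto (T-X)(T-Y)$.
This symbol does occur, since for $f = (T-X)(T-Y)$ we have
\[
(T+U-X-Y) \Phi + (T-Z) \Psi = (T-X)(T-Y)(T-Z).
\]

\subsubsection{Both pairs have type \textup{I}}

On each side the polynomial $P$ is determined, up to a scalar, by the dependence of $f$ on $T$.
So we may use the same $P$ on both sides,
and $f$ is a polynomial of degree at most 1 in each of $P(T)$, $P(X)$, $P(Y)$.

If $\deg P \ge 2$, then $r$ and $s$ are constant, and we may assume that
$f = P(T) - k_1 P(X) - k_2 P(Y) - c$ with $k_1 k_2 \ne 0$.
The values of left and right pairs are the affine multiples of, respectively,
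\begin{align*}
& P(T) - k_1^2 P(X) - k_1 k_2 P(Y) - k_2 P(Z) - (1+k_1)c, \\
& P(T) - k_1 P(X) - k_1 k_2 P(Y) - k_2^2 P(Z) - (1+k_2)c.
\end{align*}
Lemma \ref{easy}(c) gives $k_1 = k_2 = 1$, and then $\kappa = 5$.
Replacing $P$ by $P + c$ gives $f = P(T) - P(X) - P(Y)$.

If $\deg P = 1$, then $f$ has no term $TXY$ because $r$ is affine.
Thus
\[
f = bTX + dTY + eXY + g_0 T + g_1 X + g_2 Y + c, \qquad (b,d,e) \ne (0,0,0).
\]
The value of the left pair is a scalar multiple of
\begin{align*}
H &= (bX + dY + g_0)(dTZ + g_0 T + g_2 Z + c) \\
&\quad - (bT + eZ + g_1)(eXY + g_1 X + g_2 Y + c).
\end{align*}
On the right we get the polynomial $H'$ obtained from $H$ by the exchanges
$b \leftrightarrow d$, $g_1 \leftrightarrow g_2$, $X \leftrightarrow Z$.
So the condition for a syzygy is $H \propto H'$.
The coefficients of $TXY$, $TYZ$, $XYZ$ are $-be$, $d^2$, $-e^2$ in $H$, and $b^2$, $-de$, $-e^2$ in $H'$.
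Hence $e \ne 0$, and the condition is $H = H'$.
Scaling so that $e = 1$, we find
\begin{align*}
H - H' &= -b(b+1) TXY + d(d+1) TYZ - b g_1 (T+Y) X + d g_2 (T+Y) Z \\
&\quad + \big( (d-b) g_0 - b g_2 + d g_1 \big) TY + \big( (b+1) g_2 - (d+1) g_1 \big) XZ \\
&\quad + \big( (b+1)c - g_1^2 - g_0 g_1 \big) X - \big( (d+1)c - g_2^2 - g_0 g_2 \big) Z \\
&\quad + (d-b)c \, (T+Y) + c (g_2 - g_1).
\end{align*}
This vanishes in exactly the following four situations:
\[
\begin{array}{rr@{\qquad}l@{\qquad}l}
b & d & \text{conditions} & f \\ \hline
0 & 0 & g_1 = g_2, \; c = g_1^2 + g_0 g_1 & (X+g_1)(Y+g_1) + g_0 (T+g_1) \\
-1 & 0 & g_1 = c = 0, \; g_2 = -g_0 & (X-g_0)(Y-T) \\
0 & -1 & g_2 = c = 0, \; g_1 = -g_0 & (Y-g_0)(X-T) \\
-1 & -1 & g_1 = g_2 = 0 & XY - TX - TY + g_0 T + c
\end{array}
\]

\begin{proposition}
\label{case3}
In Case 3, a separated $f$ has $\kappa = 5$ if $f = P(T) - P(X) - P(Y)$, and $\kappa = 0$ otherwise.
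Any other $f$ has $\kappa \le 1$.
With $S = T-X-Y$, equality holds exactly when $f$ is proportional to a quadratic polynomial in $S$,
to $P(S-c)/(S-c)$ with $P$ additive, to $(T-X)(T-Y)$, or to a symbol in the last array.
\end{proposition}

\subsection{The classification}

Propositions \ref{case1}, \ref{case2} and \ref{case3} together prove our main result.

\begin{theorem}
\label{main}
Let $R$ be an operator identity of degree 2 and multiplicity $q \ge 2$,
not necessarily homogeneous, over any field $\F$.
Let $f$ be its symbol, and put $S = T-X-Y$.

The matrix $M^+(R)$ has rank 19 if and only if $f$ is of derivation type \eqref{six}.

It has rank 23 if and only if $f$ is not of derivation type
and $f$ or $f^{\mathrm{op}}$ is proportional to one of the symbols below, where $a, b, c \in \F$.
In the first two, $P$ has degree $q+1$:
\begin{alignat}{2}
& \frac{P(T) - P(X)}{m(T,X)} &\qquad & \text{$m$ a factor of degree 1 of the numerator}
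\label{divided} \\
& \frac{P(S-c)}{S-c} &\qquad & \text{$P$ additive}
\label{additive}
\end{alignat}
The others occur only for $q = 2$:
\begin{alignat}{2}
& (T-X)(aT + bX + c), \quad (a,b) \ne (0,0) &\qquad & \text{extends $B$ and $P_1$ of \cite{BE}} \\
& S^2 + bS + c &\qquad & \text{extends $C$ of \cite{BE}} \\
& (T-a)(X-b) &\qquad & \text{extends $P_2$ of \cite{BE}} \\
& (T-X)(T-Y) &\qquad & \text{Nijenhuis} \\
& (X-a)(T-Y) &\qquad & \text{shifted averaging} \\
& XY - TX - TY - aT - b &\qquad & \text{extended Rota-Baxter}
\label{erb} \\
& (X-a)(Y-a) - b(T-a) &\qquad & \text{endomorphism type}
\label{endo}
\end{alignat}
In all remaining cases $M^+(R)$ has full rank 24.
\end{theorem}

\begin{corollary}
\label{homogeneous}
Let $R$ be a homogeneous identity of degree 2 and multiplicity $q \ge 3$ over any field $\F$.
The matrix $M(R)$ has rank 16 exactly for the six identities
\begin{align*}
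& L^q(xy) = L^q(x)y + xL^q(y), \qquad L^q(xy) = L^q(x)y, \qquad L^q(xy) = xL^q(y), \\
& L^q(xy) = 0, \qquad L^q(x)y = 0, \qquad xL^q(y) = 0.
\end{align*}
It has rank 19 exactly for the identities
\[
\sum_{i=0}^q \zeta^i L^{q-i} \big( L^i(x) y \big) = 0, \qquad
\sum_{i=0}^q \zeta^i L^{q-i} \big( x L^i(y) \big) = 0
\qquad (\zeta \in \F, \; \zeta^{q+1} = 1)
\]
and, when $q+1$ is a power of the characteristic of $\F$, the identity
\[
\sum_{i+j+k=q} (-1)^{j+k} \binom{q}{i,j,k} L^i \big( L^j(x) L^k(y) \big) = 0.
\]
For every other $R$ it has rank 20.
\end{corollary}

\begin{proof}
Since $f$ is homogeneous, each syzygy is the sum of a constant syzygy and a linear one.
The linear syzygies are the relations among the rows of $M(R)$.
When $\kappa = 5$, we found that the syzygies are the affine multiples of one constant syzygy,
so the rank is 16.
When $\kappa = 1$ there is no nonzero constant syzygy, since its multiples would give $\kappa \ge 5$,
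so the rank is 19.

It remains to take the terms of highest degree in \eqref{six}, \eqref{divided} and \eqref{additive}.
From \eqref{divided} we get $(T^{q+1} - X^{q+1})/(T - \zeta X)$.
An additive polynomial of degree $q+1$ exists exactly when $q+1$ is a power of the characteristic,
and then \eqref{additive} gives $S^q$.
Both of these symbols contain $T^{q-1}X$, so they are not of derivation type.
\end{proof}

\begin{remark}
For $q = 3$ and $\F = \mathbb{C}$ we recover the six identities of rank 16
and the eight of rank 19 computed in \cite{B3}.
For $q = 2$ the same argument recovers \cite[Theorem 6.12]{BE} and extends it to every field.
The only change of rank is in characteristic 2,
where identity $C$ states that $L^2$ is a derivation and so has rank 16.
\end{remark}

\begin{remark}
Several of the inhomogeneous identities are known from other work.
Family \eqref{erb} defines the extended Rota-Baxter operators of Zheng, Guo \& Qiu \cite{ZGQ},
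which include weighted and modified Rota-Baxter operators.
For $b \ne 0$, family \eqref{endo} is of differential type in the sense of \cite{GSZ};
it contains endomorphisms ($a = 0$, $b = 1$) and derivations of weight $\gamma \ne 0$ ($b = -a = 1/\gamma$).
The Reynolds identity has symbol $TXY + XY - TX - TY$, so by Theorem \ref{main} it has full rank.
It is the only identity in \cite[Table 1]{BE} that the rank principle misses.
\end{remark}


\section{Degree at least 3}

Let $p \ge 3$ and $R \in \Op(p,q)$.
By Lemma \ref{rows}, the relations among the rows of $M(R)$ are the solutions of
\begin{equation}
\label{general}
\sum_{i=0}^{p+1} \ell_i \, d_i R = 0,
\end{equation}
where $\ell_i$ is a linear form in $\delta_i$ and the sides of $\Pi_{p+1}$.

\subsection{Truncated coboundaries}

\begin{definition}
For $0 \le a \le b \le p$, the space $\Cob_{ab}$ of \emph{truncated coboundaries} is the image of
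\[
\partial_{ab} = \sum_{j=a}^b (-1)^j d_j \colon \Op(p-1,q) \longrightarrow \Op(p,q).
\]
\end{definition}

For $p = 2$ this definition would give exactly the six identities of rank 16.
Let $\rho_a$ be the map which sets all edges at the vertex $a$ to zero,
deletes that vertex, and renumbers the others in order.
Then $\rho_a d_a$ is the identity, and $\rho_a d_i = d_{i-1} \rho_a$ for $i > a$.

\begin{lemma}
\label{cocycle}
We have $R \in \Cob_{ab}$ if and only if $\sum_{i=a}^{b+1} (-1)^i d_i R = 0$.
\end{lemma}

\begin{proof}
If $R = \partial_{ab} Q$, the terms cancel in pairs by $d_i d_j = d_{j+1} d_i$ ($i \le j$).
Conversely, applying $\rho_a$ to the equation gives $R = (-1)^a \partial_{ab} \rho_a R$.
\end{proof}

\subsection{Deep identities}

\begin{definition}
An operator monomial of degree $p$ is \emph{deep} if at least $2p-3$ edges occur in its symbol
with exponent at least 2.
An identity is deep if all its monomials are.
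The \emph{valence} of a vertex in a monomial is the sum of the exponents of the edges at that vertex.
A vertex is \emph{light} if its valence is at most 1.
\end{definition}

A noncrossing set of edges on $p$ vertices has at most $2p-3$ elements,
with equality only for a triangulation together with its boundary.
So if a deep monomial has a light vertex $j$,
its repeated edges triangulate the polygon on the other $p$ vertices.
This has the following consequences.
\begin{itemize}
\item
Every side of $\Pi_p$ not at $j$ is repeated, and so is the diagonal joining the neighbours of $j$.
\item
No diagonal at $j$ occurs, since it would cross that diagonal.
\item
Every vertex other than $j$ has valence at least 4.
\end{itemize}

\begin{lemma}
\label{divide}
Let $s, s'$ be two of the variables of a polynomial ring over $\F$, and let $\lambda$ be a nonzero linear form.
If $h$ has total degree at most 1 in $s, s'$ and lies in the ideal $(\lambda, (ss')^2)$,
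then $\lambda$ divides $h$.
\end{lemma}

\begin{proof}
Write $\lambda = \mu - \nu$, with $\nu$ a form in $s, s'$ and $\mu$ a form in the other variables.
If $\mu = 0$ or $\nu = 0$, the ideal is graded by degree in $s, s'$, and the claim is clear.
Otherwise take $\mu$ as one of the other variables, and reduce modulo $\lambda$ by setting $\mu = \nu$.
Each component of the image of $h$, graded by degree in $s, s'$, is divisible by $(ss')^2$.
The component of degree 0 therefore vanishes.
The component of degree $k \ge 1$ has the form $\nu^{k-1} w$ with $w$ linear in $s, s'$.
One of $s, s'$ is coprime to $\nu$, and its square divides $w$, so $w = 0$.
\end{proof}

\begin{lemma}
\label{light}
If $R$ is deep and \eqref{general} has a nonzero solution, then every monomial of $R$ has a light vertex.
\end{lemma}

\begin{proof}
Choose $i$ with $\ell_i \ne 0$.
For each $k$, the vertex $k$ is light in every monomial of $\ell_k d_k R$.
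So by \eqref{general}, every monomial of $\ell_i d_i R$ has a light vertex other than $i$.
If $\ell_i$ involves a side $e$ at $i$, then $e \, d_i w$ occurs in $\ell_i d_i R$
for every monomial $w$ of $R$, and we are done.

Otherwise $\ell_i = d_i \lambda$ for a linear form $\lambda$ in the sides of $\Pi_p$,
and every monomial of the deep identity $\lambda R$ has a light vertex.
Fix a monomial $D$ in the diagonals, and let $r$ be its coefficient in $R$, a polynomial in the sides.
Write $\lambda r = \sum_j h_j$, where $h_j D$ consists of the terms with light vertex $j$.

Suppose that $h_j \ne 0$, and let $s, s'$ be the sides at $j$.
Then $D$ has no edge at $j$, and it contains the square of the diagonal joining the neighbours of $j$.
Hence any $k \ne j$ with $h_k \ne 0$ is not a neighbour of $j$, and so $(ss')^2$ divides $h_k$.
By Lemma \ref{divide}, $\lambda$ divides $h_j$.
Thus $rD = \sum_j (h_j/\lambda) D$, and $j$ is light in every monomial of the $j$-th summand.
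\end{proof}

\begin{proposition}
\label{deep}
Let $R \ne 0$ be deep, and suppose that \eqref{general} has a nonzero solution.
Then the light vertices of the monomials of $R$ form an interval $\{a,\dots,b\}$.
The solutions are
\[
\ell_i = (-1)^i m \quad (a \le i \le b+1), \qquad \ell_i = 0 \quad \text{otherwise},
\]
where $m$ is any linear form in the sides.
Consequently, for a deep identity $R$, the matrix $M(R)$ has rank $(p+2)^2$
if $R$ is a truncated coboundary, and full rank $(p+2)(p+3)$ otherwise.
\end{proposition}

\begin{proof}
Fix a nonzero solution.
By Lemma \ref{light} we can write $R = \sum_j R_j$, where $R_j$ consists of the terms with light vertex $j$.
In each monomial of $\ell_i d_i R_j$, the vertex $i$ and the image of $j$ have valence at most 2,
and all other vertices have valence at least 4.
Sorting the terms by this pair of vertices splits \eqref{general} into the equations
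\[
E(i,j) \colon \quad \ell_i \, d_i R_j + \ell_{j+1} \, d_{j+1} R_i = 0 \qquad (0 \le i \le j \le p).
\]
Put $I = \{ i \mid \ell_i \ne 0 \}$ and $J = \{ j \mid R_j \ne 0 \}$, and let $a = \min J$ and $b = \max J$.

Take $i \in I$.
If $i \le b$, then $E(i,b)$ gives $i \in J$ and $b+1 \in I$.
If $i > b$, then $E(a,i-1)$ gives $i-1 \in J$, so $i = b+1$.
Thus $b+1 \in I \subseteq J \cup \{b+1\}$.
For $j \in J$, the equation $E(j,b)$ now gives $j \in I$, and $E(j,j)$ gives $j+1 \in I$.
Hence $J = \{a,\dots,b\}$ and $I = \{a,\dots,b+1\}$.

Fix $j \in J$.
Let $s$ and $s'$ be the sides joining $j$ to the preceding and following vertices in cyclic order,
so that $d_j s = \delta_j$ and $d_{j+1} s' = \delta_{j+1}$.
Since $\delta_{j+1}$ is a diagonal at $j$, it does not occur in $\ell_j d_j R_j$.
By $E(j,j)$ it occurs in neither $\ell_{j+1}$ nor $d_{j+1} R_j$, so $R_j$ is free of $s'$.
In the same way $\ell_j$ is free of $\delta_j$ and $R_j$ is free of $s$.
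Thus $R_j$ has no edge at $j$.
It follows that $d_j R_j = d_{j+1} R_j$, and so $\ell_{j+1} = -\ell_j$.

The solution therefore has the stated form.
Cancelling $m$ shows that all $p+2$ dimensions of choices for $m$ give solutions,
and Lemma \ref{cocycle} gives the last assertion.
\end{proof}

\subsection{The variety of identities of submaximal rank}

We now drop the assumption that $R$ is deep.
The rank is unchanged by field extension, so we take $\F$ algebraically closed.
Let $\mathcal{Z}(p,q) \subseteq \Op(p,q)$ be the variety defined by $\rank M(R) < (p+2)(p+3)$.
By \eqref{narayana}, the dimension of the ambient space is a polynomial in $q$ of degree $2p-2$.

\begin{theorem}
\label{higher}
Fix $p \ge 3$.
For all sufficiently large $q$, the $\binom{p+2}{2}$ spaces $\Cob_{ab}$
are distinct irreducible components of $\mathcal{Z}(p,q)$, and
\[
\dim \Cob_{ab} = \frac{q^{2p-4}}{(p-1)! \, (p-2)!} + O(q^{2p-5}).
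\]
Every other component has dimension $O(q^{2p-5})$, and
\[
\dim \mathcal{Z}(p,q) = \dim \Op(p-1,q).
\]
The implied constants and the threshold for $q$ depend only on $p$.
\end{theorem}

\begin{proof}
Lemma \ref{cocycle} gives $\Cob_{ab} \subseteq \mathcal{Z}(p,q)$.
Let $N$ be the number of monomials in $\Op(p,q)$ which are not deep.
Such a monomial has at most $2p-4$ exponents greater than 1, and its exponents sum to $q$.
Hence $N = O(q^{2p-5})$.

For a nonzero tuple $\ell = (\ell_0,\dots,\ell_{p+1})$,
let $K_\ell$ be the space of all $R$ which satisfy \eqref{general}.
If $\dim K_\ell > N$, then $K_\ell$ contains a nonzero deep identity.
Then $\ell$ has the form in Proposition \ref{deep}, and $K_\ell = \Cob_{ab}$ by Lemma \ref{cocycle}.
Up to scalars, the tuples $\ell$ form a projective space of dimension less than $(p+2)(p+3)$.
By the theorem on dimensions of fibres, the union of those $K_\ell$ with $\dim K_\ell \le N$
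has a closure $\mathcal{Y}$ of dimension less than $N + (p+2)(p+3)$.
Thus
\[
\mathcal{Z}(p,q) = \mathcal{Y} \cup \bigcup_{a \le b} \Cob_{ab}, \qquad \dim \mathcal{Y} = O(q^{2p-5}).
\]

Consider the subspace of $\Op(p-1,q)$ spanned by the monomials with $2p-3$ repeated edges.
By the same count it has codimension $O(q^{2p-5})$.
If $Q \ne 0$ lies in this subspace, then every monomial of $d_j Q$ is deep with light vertex $j$.
So $\partial_{ab} Q$ is nonzero and deep, with light vertices $a, \dots, b$.
Together with \eqref{narayana} this gives the formula for $\dim \Cob_{ab}$.
By Proposition \ref{deep}, $\partial_{ab} Q$ lies in no other space $\Cob_{a'b'}$.
For large $q$ we also have $\dim \Cob_{ab} > \dim \mathcal{Y}$,
so the $\Cob_{ab}$ are distinct components and all other components lie in $\mathcal{Y}$.
Finally, $\dim \Cob_{ab} \le \dim \Op(p-1,q)$, with equality when $a = b$.
\end{proof}

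\begin{example}
For $p = 3$ the bound $O(q^{2p-5})$ on the other components has the right order.
Write $t_j = t_{0j}$, and let $g(u,v)$ be a linear combination of the polynomials
$u^i v^k - u^k v^i$ with $i > k \ge 1$ and $i + k = q+1$.
Then
\[
R = \frac{g(t_3,t_2) - g(t_3,t_1) + g(t_2,t_1)}{t_3 - t_1}
\]
is a polynomial, and its numerator is $-\partial_{13} \, g(t_2,t_1)$.
Since $t_1$ and $t_3$ are sides of $\Pi_3$, Lemma \ref{cocycle} shows that \eqref{general} holds
with $\ell_0 = 0$ and $\ell_i = (-1)^i d_i(t_3 - t_1)$ for $1 \le i \le 4$.
These $R$ form a subspace of $\mathcal{Z}(3,q)$ of dimension $\lfloor q/2 \rfloor$.
For $q \ge 3$ and $g = u^q v - u v^q$, the identity $R$ contains $t_1 t_2 t_3^{q-2}$,
which has no vertex of valence 0.
So this subspace lies in none of the $\Cob_{ab}$.
\end{example}

\begin{remark}
For $p \ge 3$ it remains open to list the smaller components of $\mathcal{Z}(p,q)$,
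and to classify the identities of small multiplicity.
\end{remark}


\end{document}
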